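\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{assm}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hy}{\mathbb H}
\newcommand{\Hd}{\mathbb H^d}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Pr}{\mathrm P}
\newcommand{\Est}{\mathrm E}
\newcommand{\pc}{p_{\mathrm c}}
\newcommand{\pu}{p_{\mathrm u}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\e}{\varepsilon}

\title{Periodicity of wide ends of clusters\\ in percolation in $\Hd$}
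\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider Bernoulli bond percolation on a graph in $\Hd$ invariant under a discrete group $\Gamma$ of isometries. A subgraph which percolates uniformly, and whose infinite clusters all merge, produces an end with a large boundary. We prove that every such subgraph, however aperiodic, lies in a periodic one on which connection probabilities do not decay. For given uniformity constants, finitely many subgroups of $\Gamma$ account for all of them. For a closed hyperbolic $3$-manifold, a uniformly percolating subgraph can have a unique infinite cluster before the whole Cayley graph does only if the manifold is Haken. We also construct a right-angled tiling of $\Hy^3$ in which ends with large boundaries appear strictly between $\pc$ and $\pu$, answering a question of Czajkowski.
\end{abstract}

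\section{Introduction}

In \emph{Bernoulli bond percolation} with parameter $p$ on a graph $G$, the edges are open with probability $p$ and closed otherwise, independently of each other. The components of the open subgraph $\omega$ are the \emph{clusters}. We write $u\conn v$ when $u$ and $v$ belong to the same cluster.

\begin{df}
The threshold $\pc$ is the infimum of those $p$ for which an infinite cluster exists a.s. The threshold $\pu$ is the infimum of those $p$ for which there is a.s.\ exactly one.
\end{df}

Benjamini and Schramm \cite{BS96} conjectured that $\pc<\pu$ on all non-amenable quasi-transitive graphs. This was proved in the hyperbolic plane in \cite{Lal,BS01} and for Gromov hyperbolic graphs in \cite{Hut}. A general proof appears in the recent preprint \cite{OAI}. We are concerned with the next question: can the clusters change their shape \emph{inside} the interval $(\pc,\pu)$, and what can cause such a change?

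\subsection{Boundaries of ends}

\begin{df}
Let $G$ be drawn in $\Hd$. An \emph{end} $e$ of a cluster $C$ selects, for each finite set $F$ of edges, an infinite component $e(F)$ of $C\setminus F$, which decreases as $F$ grows. For $A\subseteq\Hd$, let $\partial A$ be the set of points at infinity at which $A$ accumulates. The \emph{boundary} of $e$ is $\partial e=\bigcap_F\partial e(F)$.
\end{df}

Czajkowski \cite{Cz} introduced two thresholds. The first, $p_{1/2}$, is the supremum of those $p$ for which a.s.\ all ends have one-point boundaries. The second, $p_0$, is the supremum of those $p$ for which no fixed point at infinity lies in the boundary of the cluster of a given vertex with positive probability. He proved that $p_0\le p_{1/2}$ for transitive graphs in $\Hd$. He asked whether $\pc<p_{1/2}<\pu$ for some natural tiling graph, and he suspected that $p_0=\pu$ for cocompact reflection groups. The question has a positive answer, and the suspected equality can fail.

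\begin{thm}\label{tiling}
There is a compact right-angled polyhedron in $\Hy^3$ such that the dual graph of its reflection tiling satisfies $\pc<p_0\le p_{1/2}<\pu$.
\end{thm}

The large ends in this example come from a subgroup which has a unique infinite cluster before the whole group does. The same is true of the free product example in \cite{Cz}. Uniqueness relative to a subgroup was studied in general by Hutchcroft and Pan \cite{HP}. A priori, however, no subgroup is needed. The well-connected part of the graph could be a leaf of an aperiodic lamination, with no symmetry at all. Our main theorem says that such a leaf is always part of a periodic structure, provided that it percolates uniformly.

\subsection{The graph and the main theorem}

\begin{assm}\label{assm}
The graph $G$ is connected, simple and locally finite. Its vertices are points of $\Hd$, and its edges are drawn as geodesic segments (crossings are ignored). A discrete group $\Gamma$ of isometries acts on $G$ with finitely many orbits of vertices.
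\end{assm}

We do not assume that $\Gamma$ is cocompact or geometrically finite. All paths below are self-avoiding.

\begin{df}\label{wide}
Fix $p\in(0,1)$, and let $X$ be a connected subgraph of $G$.
\begin{itemize}
\item $X$ is \emph{$(r,c)$-wide} if, for every vertex $y$ of $X$ and every open half-space $Q$ with $\dist(y,Q)\ge r$,
$$\Pr_p(\text{some infinite open path of $X$ starts at $y$ and misses $Q$})\ge c.$$
It is \emph{wide} if this holds for some $r,c>0$.
\item A wide subgraph $X$ is \emph{coherent} if a.s.\ all its infinite open paths lie in one cluster of $G$. We denote that cluster by $K(X)$. It exists a.s.\ by the 0--1 law.
\end{itemize}
\end{df}

No invariance is required of $X$. Our main result is the following.

\begin{thm}\label{main}
Let $G$ satisfy Assumption \ref{assm}, and let $p\in(0,1)$ and $r,c>0$. There are finitely many connected subgraphs $G_i\subseteq G$ and finitely generated subgroups $H_i\le\Gamma$, with $H_i$ acting on $G_i$ with finitely many orbits, such that:
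\begin{enumerate}
\item[(a)] for every $(r,c)$-wide coherent subgraph $X$ there are $i$ and $g\in\Gamma$ with $X\subseteq gG_i$ and with $K(hX)=K(X)$ a.s.\ for all $h\in gH_ig^{-1}$;
\item[(b)] $\Pr_p(u\conn v)\ge c^2$ for all vertices $u,v$ of $G_i$;
\item[(c)] a.s.\ some cluster has an end whose boundary contains the limit set of $H_i$, which is infinite.
\end{enumerate}
\end{thm}

There is no loss in the parameter: the hypothesis and the conclusion concern the same $p$. Each $H_i$ contains a loxodromic element. So if connection probabilities decay along the axis of every loxodromic element of $\Gamma$, there is no wide coherent subgraph at all.

In dimension three the theorem gives a topological obstruction. A closed orientable hyperbolic $3$-manifold is \emph{Haken} if it contains an embedded incompressible surface. Infinitely many are not.

\begin{thm}\label{haken}
Let $M=\Gamma\backslash\Hy^3$ be a closed orientable hyperbolic manifold which is not Haken. Let $G$ be any Cayley graph of $\Gamma$, drawn on an orbit, and let $p\in(0,1)$. If percolation restricted to some wide subgraph of $G$ has a.s.\ a unique infinite cluster, then so does percolation on $G$.
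\end{thm}

The key step towards Theorem \ref{main} is Proposition \ref{link} in Section \ref{seclink}. It rests on a counting lemma, whose proof is deferred to Section \ref{seccount}. The main theorem is proved in Section \ref{secmain}, and Theorems \ref{haken} and \ref{tiling} in Section \ref{secthree}.

\subsection{Remarks on the hypothesis}

\begin{rem}\label{periodic}
For periodic subgraphs, wideness amounts to supercriticality. Let $X$ be a Cayley graph of a non-elementary subgroup $H\le\Gamma$, and let $p>\pc(X)$. By \cite[Theorem 1.1]{BLS}, the infinite clusters of $X$ contain non-amenable subgraphs. Random walk on such a subgraph has exponentially decaying transition probabilities. It therefore escapes linearly in $\Hd$ and converges to a point at infinity. Hence some small neighbourhood of a point at infinity contains an infinite open path of $X$ with positive probability. Two elements of $H$ move it into two neighbourhoods with disjoint closures, and we join both to a given vertex $y$ by finite paths. A half-space far from $y$ misses these finite paths and one of the two neighbourhoods. So $X$ is wide.

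Quasi-isometric embeddings preserve Gromov products up to constants. Thus, if $X\subseteq G$ is any quasi-isometrically embedded copy of a Cayley graph of a surface group, then $X$ is wide and coherent for $p>\pu(X)$. In the setting of Theorem \ref{haken} this gives $\pu(G)\le\pu(X)$.
\end{rem}

\begin{rem}
We do \emph{not} prove that every end with more than one boundary point comes from a wide subgraph. Our argument does not cover, for instance, a well-connected subgraph which stays near a horosphere. In particular, we leave open whether $p_{1/2}=\pu$ for non-Haken manifolds.
\end{rem}

\begin{rem}
Several ingredients adapt known ideas. Splitting a cut into finite cocycles comes from the proof that $\pu<1$ for one-ended finitely presented groups \cite{BB,Tim}. Lemma \ref{algebra} is an accessibility statement in the spirit of \cite{Dun,Lin}, and like \cite{Lin} it uses a dimension bound. Lemma \ref{trif} is a trifurcation count, as in \cite{BK}; a related fact is used in \cite{Hut}. The two inductions in Section \ref{seccount} follow methods of Talagrand \cite{Tal} and Mader \cite{Mad}. The tree in Section \ref{sechaken} is obtained as in Niblo's work \cite{Nib}.
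\end{rem}

\section{Definitions: sectors of $\Hd$}\label{secdef}

Until the end of Section \ref{secmain} we fix $p$, $r$ and $c$, and ``wide'' means $(r,c)$-wide. Let $\Delta$ bound the degrees of $G$ and let $b$ bound the lengths of its edges. Distinct vertices are uniformly separated, so a ball of radius $t$ contains $O(e^{(d-1)t})$ of them.

\begin{df}
Given a vertex $x$, write $|y|=\dist(x,y)$, and let
$$\Lambda_t(x)=\{y\in V(G):t\le|y|<t+b\}.$$
Put $t_0=r+3$. For $|y|\ge t_0$, the \emph{sector} of $y$ seen from $x$ is the cone
$$\sigma(x,y)=\{w\in\Hd\setminus\{x\}:\angle_x(y,w)\le 8e^{r-|y|}\}.$$
Its \emph{core} is the cone defined in the same way with $2$ in place of $8$.
\end{df}

We use three simple facts.
\begin{enumerate}
\item[(S1)] If $y$ is a vertex of a wide subgraph $X$, then with probability at least $c$ an infinite open path of $X$ starts at $y$ and stays in the core of $\sigma(x,y)$. To see this, let $Q\ni x$ be bounded by the hyperplane orthogonal to $[y,x]$ at distance $r$ from $y$. From $x$, the complement of $Q$ is seen within the angle $2\arctan e^{r-|y|}$ of $y$.
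\item[(S2)] If $z$ is in the core of $\sigma(x,y)$ and $|z|\ge|y|+1$, then $\sigma(x,z)\subseteq\sigma(x,y)$.
\item[(S3)] There is a constant $N_0$ such that, for $t\ge t_0$, the sector of a vertex of $\Lambda_t(x)$ meets the sectors of at most $N_0$ vertices of $\Lambda_t(x)$, itself included. Indeed, those vertices lie within a bounded distance of it.
\end{enumerate}

\begin{lem}\label{branch}
There is a constant $L$ with the following property. Let $y$ be a vertex of a wide subgraph $X$ with $|y|\ge t_0$, and let $t\ge|y|+nL+1$. Then $X$ has $2^n$ vertices in $\Lambda_t(x)$ whose sectors are pairwise disjoint and contained in $\sigma(x,y)$.
\end{lem}

\begin{proof}
The path in (S1) must visit $\Lambda_t(x)$. Together with (S2), this proves the case $n=0$.

Choose $I$ with $(1-(1-p)^{\Delta N_0})^I<c$, and put $L=1+2bI$. For $0\le i<I$, let $Z_i$ be the set of vertices of $X$ which lie in the core of $\sigma(x,y)$ and in $\Lambda_{|y|+1+2bi}(x)$. The sets of edges incident to different $Z_i$ are disjoint, and the path in (S1) uses an edge from each of them. By the choice of $I$, some $Z_i$ has more than $N_0$ elements. By (S3), two of them have disjoint sectors. These sectors lie in $\sigma(x,y)$, and the two vertices are within distance $|y|+L$ of $x$. Now apply induction on $n$ to both.
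\end{proof}

The next lemma will make sectors with different apices disjoint. It uses two standard facts of hyperbolic trigonometry.
\begin{enumerate}
\item[(T1)] If $\angle_x(u,w)\ge\theta$, then $\dist(x,[u,w])\le D(\theta)$.
\item[(T2)] If $\dist(u,[x,w])\le D<\dist(x,u)$, then $\angle_x(u,w)\le C(D)e^{-\dist(x,u)}$.
\end{enumerate}

\begin{lem}\label{trif}
For every $\theta>0$ there is $R$ such that the following hold for each finite set $Z\subseteq\Hd$ whose points are at mutual distances at least $R$.
\begin{enumerate}
\item[(i)] At most half of the points of $Z$ see three other points of $Z$ at pairwise angles at least $2\theta$.
\item[(ii)] If $x,x'\in Z$ are distinct, then no $w\ne x,x'$ has both $\angle_x(x',w)\ge\theta$ and $\angle_{x'}(x,w)\ge\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D=D(\theta/2)$ and $C=C(2D)$, and choose $R\ge4D+1$ with $2Ce^{-R}<\theta/2$. Part (ii) is immediate from (T1) and (T2).

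For (i), fix a point $o\notin Z$, and let $x$ see three points as stated. Two of them make an angle at least $\theta$ with $o$. For each of these two points $w$, let $x$ \emph{choose} a point $w'\in Z\setminus\{x\}$, as near to $x$ as possible, subject to
\begin{equation}\label{choice}
\angle_x(w,w')\le2Ce^{-\dist(x,w')}.
\end{equation}
The point $w$ itself satisfies this condition. The two chosen points are distinct, and each has $\angle_x(o,w')\ge\theta/2$. It suffices to show that no point is chosen twice.

Suppose that distinct points $x$ and $x'$ both choose $w'$. Both lie within $D$ of $[o,w']$. We may assume that the point of this segment nearest to $x'$ lies between $w'$ and the point nearest to $x$. By convexity of the distance, $\dist(x',[x,w'])\le2D$. Hence
$$\angle_x(x',w')\le Ce^{-\dist(x,x')},\qquad \dist(x,w')\ge\dist(x,x')+R-4D\ge\dist(x,x')+1.$$
Together with \eqref{choice}, these give $\angle_x(w,x')\le2Ce^{-\dist(x,x')}$. So $x$ should have chosen the nearer point $x'$, a contradiction.
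\end{proof}

\section{Linking inside a sector}\label{seclink}

Let $\cX$ be a countable family of wide subgraphs, and let $\cX_y$ be the set of its members containing the vertex $y$.

\begin{df}
Two members are \emph{directly linked} in a sector $\sigma$ if each has an infinite open path contained in $\sigma$, and the two paths start at the same vertex. Being \emph{linked} in $\sigma$ is the equivalence relation on $\cX$ generated by this.
\end{df}

Linking depends only on the edges contained in $\sigma$. If all members are coherent, then a.s.\ linked members have the same cluster $K(\cdot)$.

\begin{prop}\label{link}
Let $|y|\ge t_0$ and $\e>0$. There is a deterministic partition of $\cX_y$ into finitely many classes such that, with probability at least $1-\e$, any two members of the same class are linked in $\sigma(x,y)$.
\end{prop}

Classifying the members by their intersections with a large ball and taking a union bound does not work, because the number of such intersections can be doubly exponential in the radius. The following lemma reduces it to a single exponential by using indirect links. It is proved in Section \ref{seccount}.

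\begin{lem}\label{count}
Let $a_1,\dots,a_N$ be independent random subsets of $\{1,\dots,M\}$. Let $\sim$ be the equivalence relation generated by lying in a common set $a_z$. Suppose that $\delta\in(0,1]$ and that
$$\sum_z\Pr(i\in a_z)\ge16\log_2(4M^2/\delta)\ \text{ for all }i,\qquad\Pr(i\not\sim j)\ge\delta\ \text{ for all }i\ne j.$$
Then $M\le N$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{link}]
Let $\varrho(X,X')$ be the probability that $X$ and $X'$ are not linked in $\sigma(x,y)$. This is a pseudometric on $\cX_y$. Put $\gamma=1/(3L)$ and $\delta_t=\exp(-e^{\gamma t})$. We first show that, for large $t$,
\begin{equation}\label{net}
\text{a subset of $\cX_y$ with mutual $\varrho$-distances $\ge\delta_t$ has at most $N_0e^{dt}$ elements.}
\end{equation}

Consider the vertices of $\Lambda_t(x)$ whose sectors lie in $\sigma(x,y)$. By (S3), we can colour them with $N_0$ colours so that vertices of equal colour have disjoint sectors. By Lemma \ref{branch}, for large $t$ each member of $\cX_y$ contains at least $e^{2\gamma t}$ vertices of some single colour. Assign that colour to it.

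Let $Y$ be a colour class and let $N=|Y|$, so that $N\le e^{dt}$ for large $t$. Suppose that $N+1$ members $X_1,\dots,X_{N+1}$ of this colour have mutual distances at least $\delta_t$. For $z\in Y$, let $a_z$ be the set of those $i$ for which $X_i$ has an infinite open path starting at $z$ and contained in $\sigma(x,z)$. These sets are independent, and $\sum_z\Pr_p(i\in a_z)\ge ce^{2\gamma t}$ by (S1). If $i\sim j$, then $X_i$ and $X_j$ are linked in $\sigma(x,y)$, so $\Pr_p(i\not\sim j)\ge\delta_t$ for $i\ne j$. Since $\log_2(4(N+1)^2/\delta_t)=O(e^{\gamma t})$, this contradicts Lemma \ref{count} for large $t$. This proves \eqref{net}.

For each large integer $t$, let $\mathcal N_t$ be a maximal subset as in \eqref{net}. For $X\in\cX_y$, choose $\pi_t(X)\in\mathcal N_t$ at distance less than $\delta_t$ from $X$. Let $\mathcal G$ be the event that, for all $t\ge t_1$, every pair in $\mathcal N_t\times\mathcal N_{t+1}$ at distance less than $2\delta_t$ is linked. For large $t_1$,
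$$\Pr_p(\mathcal G^c)\le\sum_{t\ge t_1}2\delta_tN_0^2e^{d(2t+1)}\le\e .$$
On $\mathcal G$, for every $X$ all the members $\pi_t(X)$ with $t\ge t_1$ are linked to each other. Also, $\delta_t\to0$ and $\cX_y$ is countable, so a.s.\ every $X$ is linked to some $\pi_t(X)$ with $t\ge t_1$. The fibres of $\pi_{t_1}$ therefore form the required partition.
\end{proof}

\section{Finite cocycles---proof of the main theorem}\label{secmain}

We begin with the algebraic input.

\begin{lem}\label{skew}
There are a prime $q$ and a torsion-free subgroup $\Gamma_0\le\Gamma$ of finite index such that the group ring $\F_q[\Gamma_0]$ embeds in a skew field $\mathbb D$.
\end{lem}

\begin{proof}
The group $\Gamma$ acts properly on the connected graph $G$ with finite quotient, so it is finitely generated. It is a subgroup of $\mathrm{GL}_{d+1}(\mathbb R)$. By Cassels' theorem \cite{Cas}, a finitely generated subring of $\mathbb R$ embeds in $\Z_q$ for infinitely many primes $q$. So $\Gamma$ embeds in $\mathrm{GL}_{d+1}(\Z_q)$ for some odd $q$. Let $U$ be the kernel of reduction modulo $q$, and let $\Gamma_0=\Gamma\cap U$. The group $U$ is a uniform pro-$q$ group. Hence it is torsion-free, and the completed group algebra $\F_q[[U]]\supseteq\F_q[U]$ is Noetherian and has no zero divisors \cite[Chapters 4, 5 and 7]{DDMS}. By Ore's theorem, that algebra has a skew field of fractions.
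\end{proof}

The group $\Gamma_0$ acts freely on the vertices, with finitely many orbits. In the next two lemmas, $\cX$ is a countable $\Gamma_0$-invariant family of wide coherent subgraphs.

\begin{df}
A \emph{cell structure} consists of a finite partition $\cP_x$ of $\cX_x$ into \emph{cells} for each vertex $x$, such that $g\cP_x=\cP_{gx}$ for $g\in\Gamma_0$. A vertex $x$ is \emph{bad} if some cell of $\cP_x$ contains members $X,X'$ with $K(X)\ne K(X')$.
\end{df}

\begin{lem}\label{peierls}
There is a cell structure for which a.s.\ all connected components of the set of bad vertices are finite.
\end{lem}

\begin{proof}
Put $s=t_0+b+2L+1$. Each $X\in\cX_x$ is infinite and connected, so it has a vertex in $\Lambda_{t_0}(x)$. By Lemma \ref{branch}, it has three vertices in $\Lambda_s(x)$ with pairwise disjoint sectors. Up to the action of $\Gamma$, there are only finitely many triples $(x,y,y')$ with $y,y'\in\Lambda_s(x)$. So there is $\theta>0$ such that the sectors of such $y$ and $y'$, when disjoint, are separated by an angle of at least $4\theta$. Let $R$ be given by Lemma \ref{trif}. None of these constants depends on the number $\e$ chosen below.

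For each $x$ and $y\in\Lambda_s(x)$, take the partition of $\cX_y$ from Proposition \ref{link}. Say that $\sigma(x,y)$ \emph{fails} if two members of one class are not linked in it. This event has probability at most $\e$, and it depends only on the edges contained in $\sigma(x,y)$.

For each $X\in\cX_x$, select three vertices as above. Put two members in the same cell of $\cP_x$ if they have the same selected vertices and lie in the same class at each of the three. We make all these choices for orbit representatives $x$ and transport them by $\Gamma_0$. This defines a cell structure. Almost surely, at every bad vertex three pairwise disjoint sectors fail.

Let $Z$ be a set of $n$ vertices at mutual distances at least $R$. Call a sector with apex $x\in Z$ \emph{free} if $\angle_x(x',w)\ge\theta$ for all its points $w$ and all $x'\in Z\setminus\{x\}$. If none of three disjoint sectors at $x$ is free, then $x$ sees three points of $Z$ at pairwise angles at least $2\theta$. So if all of $Z$ is bad, then by Lemma \ref{trif}(i) at least $n/2$ of its points have a free sector which fails. By Lemma \ref{trif}(ii), free sectors with different apices are disjoint, so their failures are independent. With $N_1=\max_x|\Lambda_s(x)|$, we obtain
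$$\Pr_p(\text{all of $Z$ is bad})\le(1+N_1)^n\e^{n/2}.$$

Suppose that a vertex $v$ lies in an infinite bad component. Starting from $Z=\{v\}$, repeatedly follow a bad path from $v$ to its first vertex at distance at least $R$ from $Z$, and add that vertex to $Z$. For every $n$ this gives a bad set $Z\ni v$ as above, which is connected by steps of length at most $R+b$. There are at most $C^n$ such sets, where $C$ does not depend on $\e$. Choose $\e$ with $C(1+N_1)\sqrt\e<1$ and let $n\to\infty$.
\end{proof}

Fix this cell structure, and consider functions $f(x,X)$ defined for $X\in\cX_x$.

\begin{df}
A function $f$ with values in an abelian group has \emph{cellular increments} if, whenever $xx'$ is an edge of $X$, the difference $f(x,X)-f(x',X)$ depends only on $x$, $x'$ and the cells of $X$ in $\cP_x$ and $\cP_{x'}$. A \emph{finite cocycle} is an $\F_q$-valued function with cellular increments which vanishes for all but finitely many $x$.
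\end{df}

The supports of finite cocycles can be arbitrarily large. Even so, all finite cocycles together distinguish only finitely many kinds of members at a given vertex.

\begin{lem}\label{algebra}
For each vertex $x$ there is a finite partition of $\cX_x$ such that $f(x,\cdot)$ is constant on its parts for every finite cocycle $f$.
\end{lem}

\begin{proof}
Let $W$ be the set of $\mathbb D$-valued functions $F$ with cellular increments such that $F(v,\cdot)$ takes finitely many values for each vertex $v$, and
\begin{equation}\label{equiv}
F(gv,gX)=F(v,X)g^{-1}\qquad(g\in\Gamma_0).
\end{equation}
This is a left vector space over $\mathbb D$. There are finitely many $\Gamma_0$-orbits of triples consisting of an oriented edge and a cell at each of its endpoints. By \eqref{equiv}, the increments of $F$ are therefore determined by finitely many elements of $\mathbb D$, which depend linearly on $F$.

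Suppose that all increments vanish. Then $F(\cdot,X)$ is a constant $\varphi$ on each $X$. As $X$ is infinite, there is a vertex $v$ with $gv\in X$ for infinitely many $g\in\Gamma_0$. For these $g$ we have $\varphi g=F(v,g^{-1}X)$, which takes finitely many values. Hence $\varphi(g-g')=0$ for some $g\ne g'$. Since $\mathbb D$ is a skew field, $\varphi=0$. Thus $F$ is determined by its increments, and $W$ is finite-dimensional.

Partition $\cX_x$ according to the values at $x$ of the elements of a basis of $W$. This partition is finite, and $F(x,\cdot)$ is constant on its parts for every $F\in W$. Given a finite cocycle $f$, put
$$F(v,X)=\sum_{g\in\Gamma_0}f(gv,gX)\,g\ \in\ \F_q[\Gamma_0].$$
For fixed $v$, only a fixed finite set of $g$ contributes, so $F(v,\cdot)$ takes finitely many values. The function $F$ satisfies \eqref{equiv}, and it has cellular increments because the cell structure is invariant. So $F\in W$. As $f(x,X)$ is the coefficient of the identity in $F(x,X)$, the lemma follows.
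\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For wide coherent subgraphs, write $X\approx X'$ if $K(X)=K(X')$ a.s. This is a deterministic $\Gamma$-invariant equivalence relation. We claim that
\begin{equation}\label{finite}
\text{the wide coherent subgraphs through a vertex $x$ fall into finitely many $\approx$-classes.}
\end{equation}
If not, countably many of them, together with their translates, would form a counterexample. So it suffices to consider a countable invariant family $\cX$. Let $X,X'\in\cX_x$ lie in the same cell of $\cP_x$ and in the same part of the partition from Lemma \ref{algebra}. We show that $X\approx X'$.

Fix a configuration in which all bad components are finite. If $x$ is not bad, then $K(X)=K(X')$. Otherwise let $B$ be the bad component of $x$. For $Y\in\cX$, put $\chi(Y)=1\in\F_q$ if $K(Y)=K(X)$, and $\chi(Y)=0$ if not. Choose a representative in each cell, and write $Y_v$ for the representative of the cell of $Y$ in $\cP_v$. Define
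$$f_0(v,Y)=\chi(Y)-\chi(Y_v),\qquad f(v,Y)=\mathbf 1_B(v)\,f_0(v,Y).$$
The function $f_0$ has cellular increments, and it vanishes at vertices which are not bad. The neighbours of $B$ are not bad. So $f$ has the same increments as $f_0$ on edges touching $B$, and zero increments on all other edges. Thus $f$ is a finite cocycle, and Lemma \ref{algebra} gives $f(x,X)=f(x,X')$. Since $X_x=X'_x$, we get $\chi(X')=\chi(X)=1$. This proves \eqref{finite}.

Now form a graph $\widehat G$. Its vertices are the pairs $(x,\mathcal C)$, where $\mathcal C$ is a $\approx$-class with a member through $x$. Join $(x,\mathcal C)$ to $(x',\mathcal C)$ when $xx'$ is an edge of a member of $\mathcal C$. The graph $\widehat G$ is locally finite. The group $\Gamma_0$ acts on it freely, with finitely many orbits by \eqref{finite}. So it has finitely many orbits of components. The stabiliser of a component acts on it with finitely many orbits, and is therefore finitely generated. Each component projects injectively to $G$. Take for the $G_i$ the projections of orbit representatives, and for the $H_i$ their stabilisers. A wide coherent subgraph lifts to a single component, whose stabiliser preserves its class. This proves (a).

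Let $u$ and $v$ be vertices of $G_i$. They lie in members $X\approx X'$. By the Harris inequality, with probability at least $c^2$ they start infinite open paths in $X$ and $X'$, respectively. In that case a.s.\ $u\conn v$. This proves (b).

For (c), cover $G_i$ by countably many members of its class. Closing a finite set $F$ of edges changes the law of $\omega$ in an absolutely continuous way. So a.s., for every finite $F$, all infinite open paths of these members which avoid $F$ lie in one component $e(F)$ of $\omega\setminus F$. This defines an end $e$. Fix a vertex $x$. By Lemma \ref{branch} and (S1), for every vertex $y$ of $G_i$ with $|y|\ge t_0$, the sector $\sigma(x,y)$ a.s.\ contains an infinite open path of one of these members. The apertures of these sectors tend to zero as $|y|\to\infty$. Hence $\partial e\supseteq\partial G_i$. The set $\partial G_i$ is the limit set of $H_i$, and it is infinite by Lemma \ref{branch}.
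\end{proof}

\section{Dimension three}\label{secthree}

\subsection{Non-Haken manifolds}\label{sechaken}

\begin{proof}[Proof of Theorem \ref{haken}]
Let $X$ be a wide subgraph with a unique infinite cluster. It is coherent, so we may define the subgroup
$$H^+=\{g\in\Gamma:gX\approx X\}.$$
If $H^+=\Gamma$, then connection probabilities in $G$ are at least $c^2$, and the infinite cluster is unique by \cite[Theorem 4.1]{LS}. We assume that $H^+\ne\Gamma$ and show that $M$ is Haken.

\emph{Step 1: $H^+$ is malnormal.} Suppose that $1\ne h\in H^+\cap gH^+g^{-1}$, and let $v$ be a vertex of $X$. Consider the event that $v$ starts an infinite open path of $X$, that $gv$ starts one of $gX$, and that a fixed path from $v$ to $gv$ is open. It has positive probability. As $h$ has infinite order, by ergodicity some $h^n$-translate of this event occurs a.s. On that translate,
$$K(X)=K(h^nX)=K(h^ngX)=K(gX).$$
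So $g\in H^+$. It follows that $H^+$ has infinite index. It also follows that $H^+$ contains no infinite subgroup which is normal in a finite-index subgroup of $\Gamma$.

\emph{Step 2: $H^+$ contains a surface group.} By Theorem \ref{main}, $X$ lies in a connected subgraph $G'$ on which a finitely generated group $H\le H^+$ acts with finitely many orbits. We claim that $H$ is not free.

For a finite set $F$ of edges, at most one component of $G'\setminus F$ contains an infinite open path of $X$ with positive probability. Otherwise, closing $F$ would give $X$ two infinite clusters with positive probability. So a.s.\ all infinite open paths of $X$ converge to one deterministic end of $G'$. If $H$ were free, $G'$ would be quasi-isometric to a tree. That end would then lie beyond a sequence of disjoint edge cuts of bounded size. Since $p<1$, a.s.\ infinitely many of these cuts are closed, a contradiction.

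By Scott's core theorem \cite{Sco}, $H$ is the fundamental group of a compact irreducible $3$-manifold with non-empty boundary. It is not a handlebody, so by the loop theorem $H$ contains a closed orientable surface group $S$. By the theorem of Bonahon and Thurston \cite{Bon}, $S$ is either quasi-Fuchsian or a virtual fibre. Step 1 excludes the second case.

So the limit set $J$ of $S$ is a Jordan curve, and $S$ acts cocompactly on its convex hull. In particular, only finitely many translates of $J$ have diameter above any given positive number. If $gJ$ meets $J$, then $S\cap gSg^{-1}$ is infinite \cite{SS}, so $g\in H^+$. Give the curve $gJ$ the \emph{colour} $gH^+$. Then curves which meet have the same colour, and no colour is $\Gamma$-invariant.

\emph{Step 3: $\Gamma$ acts on a tree.} Consider the triples of distinct points of $\partial\Hy^3$ which lie on no translate of $J$. Each translate divides the triples in two, according to the side containing at least two of the three points. Only finitely many translates separate two given triples. So we have a space with walls, in which crossing walls have the same colour. Let $\mathcal M$ be the $1$-skeleton of the dual CAT(0) cube complex \cite{CN}. Each edge of $\mathcal M$ inherits the colour of its wall.

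The orbits of $\Gamma$ in $\mathcal M$ are unbounded. Indeed, take a loxodromic element with fixed points on opposite sides of $J$. A power $g$ of it maps the closure of one side of $J$ into that side. Then the walls $gJ,\dots,g^nJ$ separate a suitable triple from its image under $g^n$.

Each square of $\mathcal M$ has a single colour, and every cycle is a sum of squares modulo $2$. So the edges of a cycle which have a given colour form a subgraph with even degrees. It follows that each simple cycle has a single colour, and so does each $2$-connected block. Consider the tree which records the incidences between blocks and vertices of $\mathcal M$. The group $\Gamma$ fixes no block, since no colour is invariant. It fixes no vertex, since its orbits are unbounded. So $\Gamma$ acts on a tree without inversions and without a fixed vertex. Hence $M$ contains an incompressible surface \cite[Proposition 2.3.1]{CS}.
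\end{proof}

\subsection{A tiling with four phases}

\begin{proof}[Proof of Theorem \ref{tiling}]
\emph{The polyhedron.} Gluing two right-angled polyhedra along congruent faces gives a right-angled polyhedron. Let $D$ be the right-angled dodecahedron, let $F$ be one of its faces, and fix a large integer $m$.

Start with the mirror image of $D$ in $F$. Repeatedly double it along a face which is disjoint from $F$ and adjacent to a neighbour of $F$. Each doubling keeps $F$ as a face and increases the number of sides of that neighbour. Continue until all five neighbours of $F$ have at least $m+3$ sides. The last doubling creates a second copy of $F$. Glue to that copy a long column of dodecahedra, stacked along opposite faces. Finally, glue $D$ along $F$, and call the result $P$.

Let $n$ be the number of faces of $P$, and let $m'$ be the largest number of sides of a face. By lengthening the column, we can make $n$ arbitrarily large while $m'$ stays fixed.

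The faces of $P$ form three sets: the five faces $T$ which cross $F$, the six other faces $B$ on the side of $D$, and the remaining faces $A$. Each face in $T$ has at least $m$ neighbours in $A$, and no face in $A$ is adjacent to one in $B$. Let $W$ be the reflection group of $P$, let $G$ be its Cayley graph, and write $W_I$ for the subgroup generated by a set $I$ of faces. Then
$$W=W_{A\cup T}*_{W_T}W',\qquad W'=W_{B\cup T}.$$
The pair $(W',W_T)$ does not depend on $m$ or $n$.

\emph{A lower bound on $\pu$.} The group $W'$ is word hyperbolic. Its subgroup $W_T$ is quasi-convex. It is also almost malnormal, because no face in $B$ touches two disjoint faces in $T$. So $W'$ is hyperbolic relative to $W_T$ \cite{Bow,Cap}. We use the following consequence \cite[Lemma 2.27]{Osin}. Consider a closed path of $\ell$ steps, each of which is a generator in $B$ or an element of $W_T$. If the steps of the second kind take place in distinct cosets of $W_T$, then their total word length is at most $C\ell$.

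Let $w=(\beta\beta')^j$, where $\beta,\beta'\in B$ are disjoint faces, and suppose that $1\conn w$. By the amalgam decomposition, a path which leaves $W'$ returns to it in the same coset of $W_T$. After erasing loops, we obtain a sequence of $k$ distinct open edges with labels in $B$, joined by moves inside distinct cosets of $W_T$. The retraction $W'\to W_B$ shows that $k\ge2j$. Close up this path using the word $(\beta\beta')^j$. The quoted fact shows that the moves have total length $O(k)$. So there are at most $C_1^k$ such sequences, where $C_1$ is an absolute constant. Hence
$$\Pr_p(1\conn w)\le\sum_{k\ge2j}(C_1p)^k,$$
which tends to $0$ as $j\to\infty$ when $p<1/C_1$. A unique infinite cluster would bound this probability from below. So $\pu\ge1/C_1$, for all $m$ and $n$.

\emph{An upper bound on $p_{1/2}$.} Let $p\ge p_1:=1/(2C_1)$. Call an edge $\{w,ws\}$ of the Cayley graph of $W_T$ \emph{bridged} if the path $w,\,wa,\,was,\,ws$ is open for some $a\in A$ adjacent to $s$. This has probability at least $1-(1-p_1^3)^m$. Sets of edges with no common endpoint are bridged independently. By \cite{LSS}, the bridged edges dominate a Bernoulli percolation whose parameter tends to $1$ as $m\to\infty$.

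The Cayley graph of $W_T$ is a tiling graph of $\Hy^2$. So for large $m$, this Bernoulli percolation has a unique infinite cluster, which accumulates on the whole boundary circle \cite{Lal,BS01}. That cluster has one end, since uniqueness survives the closing of finitely many edges. The cluster of $\omega$ containing it has an end whose boundary contains the circle. Fix such an $m$. Then $p_{1/2}\le p_1<\pu$.

\emph{The inequality $\pc<p_0$.} Words in which consecutive letters are disjoint faces span a tree in $G$, so $\pc\le1/(n-m'-1)$. This is less than $2/n$ for large $n$. We show that $p_0\ge2/n$.

Let $Z$ be the set of vertices on the far side of a reflection plane from the identity. Let $u(w)$ be the graph distance from $w$ to $Z$, which equals the number of reflection planes separating them. Let $w\notin Z$. The planes at $w$ whose crossing decreases $u$ all have $Z$ on their far side. So they meet pairwise, and there are between one and three of them. A plane at $w$ whose crossing preserves $u$ has part of $Z$ on its far side. So it meets each of the former planes, and there are at most $m'$ such planes. With $\lambda=n^{-1/2}$ and $p=2/n$, for large $n$ we get
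$$\sum_{w'\text{ adjacent to }w}p\,\lambda^{u(w')}\le p\,(3/\lambda+m'+n\lambda)\,\lambda^{u(w)}\le\lambda^{u(w)}.$$
Summing over paths stopped on reaching $Z$ gives $\Pr_p(1\conn Z)\le\lambda^{u(1)}$.

A geodesic ray from the identity to a point $\xi$ at infinity crosses infinitely many reflection planes. If $\xi$ is in the boundary of the cluster of the identity, then that cluster passes beyond all of them. By the last estimate, this has probability zero. So $p_0\ge2/n>\pc$. Finally, $p_0\le p_{1/2}$ is the main theorem of \cite{Cz}.
\end{proof}

\section{Proof of the counting lemma}\label{seccount}

It remains to prove Lemma \ref{count}. Let $a=(a_1,\dots,a_N)$. Obtain $a^-$ from $a$ by replacing each set with $\emptyset$, independently with probability $1/2$. We first show that if an event of this kind is not too unlikely for $a$, then $a^-$ is typically close to it.

\begin{lem}\label{moment}
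Let $\cA$ be a set of $N$-tuples of subsets which is preserved by replacing any coordinate with $\emptyset$, and suppose that $\Pr(a\in\cA)>0$. Let $T$ be the least number of coordinates of $a^-$ which must be emptied to obtain an element of $\cA$. Then
$$\Est\,2^T\le1/\Pr(a\in\cA).$$
\end{lem}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. For a set $s$, let $\cA_s$ be the section of $\cA$ in which the last coordinate equals $s$. Let $P_s$ be the probability that $(a_1,\dots,a_{N-1})\in\cA_s$. Then $u_s=P_s/P_\emptyset$ lies in $[0,1]$.

Given $a_N^-=s$, we may either keep the last coordinate or empty it. By induction,
$$\Est(2^T\mid a_N^-=s)\le\frac{\min(1/u_s,\,2)}{P_\emptyset}\le\frac{3-2u_s}{P_\emptyset}.$$
Let $\bar u=\Est\,u_{a_N}$. Since $u_\emptyset=1$, averaging over $a_N^-$ gives
$$\Est\,2^T\le\frac{\frac12+\frac12(3-2\bar u)}{P_\emptyset}=\frac{2-\bar u}{P_\emptyset}\le\frac1{\bar uP_\emptyset}=\frac1{\Pr(a\in\cA)}.\qedhere$$
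\end{proof}

\begin{proof}[Proof of Lemma \ref{count}]
Put $\ell=16\log_2(4M^2/\delta)$ and $k=\lceil\ell/16\rceil$, so that $k<\ell/4$. Let $Y_i=\{z:i\in a_z^-\}$.

The size of $Y_i$ is a sum of independent indicators with mean at least $\ell/2$. By the Chernoff bound,
$$\Pr(|Y_i|\le k)\le e^{-\ell/16}\le\frac1{4M^2}.$$
For $i\ne j$, apply Lemma \ref{moment} to the event $\{i\not\sim j\}$. The probability that more than $k$ coordinates of $a^-$ must be emptied to separate $i$ from $j$ is at most $2^{-k}/\delta\le1/(4M^2)$. So there is an outcome in which every $|Y_i|$ exceeds $k$, and every pair can be separated by emptying at most $k$ coordinates.

For this outcome, we claim that every non-empty $I\subseteq\{1,\dots,M\}$ satisfies
$$|I|\le\Bigl|\bigcup_{i\in I}Y_i\Bigr|-k.$$
This is clear when $|I|=1$. Otherwise, choose distinct $i,j\in I$, and empty at most $k$ coordinates so as to separate them. Let $I_1$ consist of the elements of $I$ which are then equivalent to $i$, and let $I_2=I\setminus I_1$. Let $U_1$ and $U_2$ be the corresponding unions of the original sets $Y_i$. Every element of $U_1\cap U_2$ is one of the emptied coordinates. By induction,
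$$|I|\le(|U_1|-k)+(|U_2|-k)\le|U_1\cup U_2|-k.$$
Taking $I=\{1,\dots,M\}$ gives $M\le N$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BB} E. Babson, I. Benjamini, Cut sets and normed cohomology with applications to percolation, \emph{Proc. Amer. Math. Soc.} 127 (1999).

\bibitem{BLS} I. Benjamini, R. Lyons, O. Schramm, Percolation perturbations in potential theory and random walks, in \emph{Random Walks and Discrete Potential Theory}, Cambridge Univ. Press, 1999.

\bibitem{BS96} I. Benjamini, O. Schramm, Percolation beyond $\Z^d$, many questions and a few answers, \emph{Electron. Comm. Probab.} 1 (1996).

\bibitem{BS01} I. Benjamini, O. Schramm, Percolation in the hyperbolic plane, \emph{J. Amer. Math. Soc.} 14 (2001).

\bibitem{Bon} F. Bonahon, Bouts des vari\'et\'es hyperboliques de dimension 3, \emph{Ann. of Math.} 124 (1986).

\bibitem{Bow} B. Bowditch, Relatively hyperbolic groups, \emph{Internat. J. Algebra Comput.} 22 (2012).

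\bibitem{BK} R. Burton, M. Keane, Density and uniqueness in percolation, \emph{Comm. Math. Phys.} 121 (1989).

\bibitem{Cap} P.-E. Caprace, Buildings with isolated subspaces and relatively hyperbolic Coxeter groups, \emph{Innov. Incidence Geom.} 10 (2009); erratum, ibid. 14 (2015).

\bibitem{Cas} J. W. S. Cassels, An embedding theorem for fields, \emph{Bull. Austral. Math. Soc.} 14 (1976).

\bibitem{CN} I. Chatterji, G. Niblo, From wall spaces to CAT(0) cube complexes, \emph{Internat. J. Algebra Comput.} 15 (2005).

\bibitem{CS} M. Culler, P. Shalen, Varieties of group representations and splittings of 3-manifolds, \emph{Ann. of Math.} 117 (1983).

\bibitem{Cz} J. Czajkowski, One-point boundaries of ends of clusters in percolation in $\Hd$, arXiv:1804.05948; published as: Thin-ended clusters in percolation in $\Hd$, \emph{Adv. Appl. Probab.} 55 (2023).

\bibitem{DDMS} J. Dixon, M. du Sautoy, A. Mann, D. Segal, \emph{Analytic Pro-$p$ Groups}, 2nd ed., Cambridge Univ. Press, 1999.

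\bibitem{Dun} M. Dunwoody, The accessibility of finitely presented groups, \emph{Invent. Math.} 81 (1985).

\bibitem{Hut} T. Hutchcroft, Percolation on hyperbolic graphs, \emph{Geom. Funct. Anal.} 29 (2019).

\bibitem{HP} T. Hutchcroft, M. Pan, Percolation at the uniqueness threshold via subgroup relativization, arXiv:2409.12283.

\bibitem{Lal} S. Lalley, Percolation on Fuchsian groups, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 34 (1998).

\bibitem{LSS} T. Liggett, R. Schonmann, A. Stacey, Domination by product measures, \emph{Ann. Probab.} 25 (1997).

\bibitem{Lin} P. Linnell, On accessibility of groups, \emph{J. Pure Appl. Algebra} 30 (1983).

\bibitem{LS} R. Lyons, O. Schramm, Indistinguishability of percolation clusters, \emph{Ann. Probab.} 27 (1999).

\bibitem{Mad} W. Mader, Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend grosser Kantendichte, \emph{Abh. Math. Sem. Univ. Hamburg} 37 (1972).

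\bibitem{Nib} G. Niblo, The singularity obstruction for group splittings, \emph{Topology Appl.} 119 (2002).

\bibitem{OAI} OpenAI, Nonuniqueness of percolation on nonamenable quasi-transitive graphs, preprint, 2026, github.com/openai/math.

\bibitem{Osin} D. Osin, Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems, \emph{Mem. Amer. Math. Soc.} 179 (2006).

\bibitem{Sco} G. P. Scott, Compact submanifolds of 3-manifolds, \emph{J. London Math. Soc.} 7 (1973).

\bibitem{SS} P. Susskind, G. Swarup, Limit sets of geometrically finite hyperbolic groups, \emph{Amer. J. Math.} 114 (1992).

\bibitem{Tal} M. Talagrand, Concentration of measure and isoperimetric inequalities in product spaces, \emph{Publ. Math. IH\'ES} 81 (1995).

\bibitem{Tim} \'A. Tim\'ar, Cutsets in infinite graphs, \emph{Combin. Probab. Comput.} 16 (2007).

\end{thebibliography}

\end{document}
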